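\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\form}[1]{\langle #1 \rangle}

\begin{document}
\title{The Sandpile Group of a Biconnected Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{group with pairing} is a finite abelian group together with a nondegenerate symmetric bilinear map to $\Q/\Z$. The sandpile group of a graph is an example. We describe a way of joining two graphs which adds their sandpile groups and creates no cut vertex. Using it, we show that every group with pairing whose invariant factors exceed an absolute constant is the sandpile group of a biconnected planar graph. This disproves, for every sufficiently large $n$, a conjecture of Gaudet, Jensen, Ranganathan, Wawrykow and Weisman about the groups $(\Z/n\Z)^k$. We also show that exactly three indecomposable groups with pairing are not sandpile groups.
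\end{abstract}
\maketitle

\section{Introduction}

Consider the following counting exercise. In a hexagon, let $c$ and $d$ be opposite vertices, and let $a$ and $b$ be the two neighbors of $c$ (Figure~\ref{fig}). Take $k \geq 1$ such hexagons in a row, and glue the vertices $c,d$ of each to the vertices $a,b$ of the next. The resulting graph $H_k$ is simple and planar. It is also \emph{biconnected}: it is connected and has no cut vertex.

\begin{lemma} \label{teaser}
The graph $H_k$ has $6 \cdot 17^{k-1}$ spanning trees.
\end{lemma}

\begin{proof}
By a \emph{network} we mean a connected graph with two distinguished vertices, its \emph{terminals}. Its \emph{type} is the pair $(P,Q)$, where $P$ counts its spanning trees and $Q$ counts its two-component spanning forests separating the terminals. Equivalently, $Q$ counts the spanning trees once the terminals are identified.

Glue the terminals of a network $Y$ of type $(P,Q)$ to the vertices $c,d$ of a hexagon, and regard the union as a network with terminals $a,b$. A spanning tree of the union meets $Y$ in a tree or in a forest of the kind just described. The hexagon has $6$ spanning trees. This number becomes $9$ if we identify $c$ with $d$, becomes $8$ if we identify $a$ with $b$, and becomes $12$ if we do both. The union therefore has type
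\begin{equation} \label{rankone}
(9P+6Q,\; 12P+8Q) = (3P+2Q)\cdot(3,4).
\end{equation}
The graph $H_1$ has type $2\cdot(3,4)$, and each further hexagon multiplies the type by $3\cdot 3+2\cdot 4=17$.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \i in {0,...,5} {\coordinate (v\i) at (90+60*\i:1); \fill (v\i) circle (2pt);}
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--cycle;
\node[above] at (v0) {$c$}; \node[left] at (v1) {$a$};
\node[right] at (v5) {$b$}; \node[below] at (v3) {$d$};
\foreach \x in {3,4.2,5.4,7,8.2,9.4} {\fill (\x,0) circle (2pt);}
\draw (3,0)--(5.4,0);
\draw (3,0) to[bend left=50] (4.2,0); \draw (3,0) to[bend right=50] (4.2,0);
\draw (8.2,0)--(9.4,0);
\draw (7,0) to[bend left=40] (8.2,0); \draw (7,0) to[bend right=40] (8.2,0);
\node at (4.2,-0.8) {$L$}; \node at (8.2,-0.8) {$R$};
\end{tikzpicture}
\caption{The hexagon, and the networks $L$ and $R$ of types $(3,4)$ and $(2,3)$. The terminals of $L$ and $R$ are their leftmost and rightmost vertices.}
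\label{fig}
\end{figure}

The number of spanning trees of a graph $G$ is the order of its \emph{sandpile group} $SP(G)$, also called its Jacobian or critical group. This group carries a canonical nondegenerate symmetric pairing with values in $\Q/\Z$, which we recall in section~2. At a cut vertex, the number of spanning trees factors and the group splits as a direct sum. Lemma~\ref{teaser} shows that the number can factor in the same way without a cut vertex. It turns out that the group splits as well, and this leads to our main result. We write $\Z_n$ for $\Z/n\Z$. Graphs may have multiple edges unless they are called simple.

\begin{theorem} \label{main}
There is an absolute constant $N$ with the following property. Let
\[ A \simeq \Z_{n_1} \oplus \cdots \oplus \Z_{n_k}, \qquad n_1 \mid n_2 \mid \cdots \mid n_k, \qquad n_1 \geq N. \]
Then for every pairing on $A$ there is a biconnected planar graph whose sandpile group is isomorphic to $A$ with that pairing.
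\end{theorem}

Gaudet, Jensen, Ranganathan, Wawrykow and Weisman \cite{GJRWW} studied which groups occur as sandpile groups. They conjectured that for each $n$, the group $\Z_n^k$ is the sandpile group of a biconnected graph for only finitely many $k$. Lheem, Li, Quines and Zhang \cite{LLQZ} took up the stronger assertion that only finitely many biconnected graphs have a sandpile group of any given exponent. Both statements are true for $n=2$ and $n=3$ \cite{GJRWW,LLQZ}, so some lower bound on $n_1$ is needed in Theorem~\ref{main}. The theorem shows that the conjecture fails for all but finitely many $n$. In section~6 we also give small counterexamples: $\Z_{17}^k$ occurs for every $k$, and $\Z_{43}^k$ occurs for every $k$ even among simple graphs.

The other problem considered in \cite{GJRWW} is which \emph{pairings} occur, when cut vertices are allowed. By a theorem of Wall \cite{Wall}, every group with pairing is an orthogonal sum of indecomposable ones. These are the cyclic groups of prime power order, with any pairing, and the groups $\Z_q^2$ for $q=2^r \geq 2$ with the pairings
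\[ E_q = \frac1q \begin{pmatrix} 0&1\\1&0 \end{pmatrix}, \qquad
   F_q = \frac1q \begin{pmatrix} 2&1\\1&2 \end{pmatrix}. \]
Note that $E_2=F_2$. The results of \cite{GJRWW} realize all groups with pairing of odd order, assuming the generalized Riemann hypothesis, and all orthogonal sums of cyclic $2$-groups. They do not cover the families $E_q$ and $F_q$. Our second result settles every indecomposable case.

\begin{theorem} \label{indecomposable}
An indecomposable group with pairing is the sandpile group of a graph if and only if it is not one of $E_2$, $E_4$, $F_8$.
\end{theorem}

By gluing graphs at a vertex, it follows unconditionally that every group with pairing is a sandpile group provided it has no cyclic direct summand of order $2$, $4$ or $8$.

Our method has a parallel in Levine's computation of the sandpile group of a wired tree \cite{Levine}. He compares the group of the tree with the groups of its branches, modulo a cyclic subgroup generated at the root. For a regular tree he then splits the comparison by averaging over symmetries. We make the same comparison for branches attached at two vertices. The symmetry we use is the reflection of the hexagon, and the branches themselves need no symmetry. Two further ingredients are classical. The hexagon is a balanced Wheatstone bridge, and the link between electrical networks and spanning trees is that of Kirchhoff and of Brooks, Smith, Stone and Tutte \cite{BSST}. The networks of Lemma~\ref{euclid} are the continued fraction networks familiar from two-bridge links, used recently in \cite{CKP}. They already give the cyclic case of Theorem~\ref{indecomposable}.

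Section~2 collects the facts we need about pairings and networks. Section~3 compares a graph with its branches. In section~4 we show that the comparison splits across a hexagon, and prove Theorem~\ref{main}. Section~5 contains the proof of Theorem~\ref{indecomposable}, and section~6 returns to the conjecture.

\section{The Sandpile Pairing}

Let $G$ be a connected graph with $\tau(G)$ spanning trees. Its Laplacian acts on functions on the vertices by $\Delta\varphi(v)=\sum (\varphi(v)-\varphi(w))$, summed over the edges $vw$ at $v$. A \emph{divisor} will mean an integer-valued function on the vertices with sum zero. The sandpile group $SP(G)$ is the group of divisors modulo the Laplacians of integer-valued functions. Equivalently, after choosing a sink, it is the cokernel of the reduced Laplacian. Its order is $\tau(G)$.

Given divisors $D$ and $D'$, choose a rational \emph{potential} $\varphi$ with $\Delta\varphi=D$, and put
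\[ \En(D,D') = \sum_v \varphi(v)D'(v). \]
Taken modulo $1$, this symmetric form descends to a nondegenerate pairing on $SP(G)$; see \cite{BL,Shokrieh}. From now on, isomorphisms $\simeq$ respect pairings and sums $\oplus$ are orthogonal, except in Theorem~\ref{branches}. The sandpile group of a graph is the sum of the sandpile groups of its biconnected blocks.

For $w$ prime to $m$, write $\form{w/m}$ for the group $\Z_m$ in which a generator pairs with itself to give $w/m$. Multiplying $w$ by the square of a unit modulo $m$ does not change the isomorphism class. We will identify sandpile groups by means of the following observation.

\begin{lemma} \label{recognition}
Let $A$ and $B$ be groups with pairing of the same order. Suppose that $a_1,\ldots,a_k$ generate $A$, and that $b_1,\ldots,b_k\in B$ satisfy $\form{b_i,b_j}=\form{a_i,a_j}$ for all $i,j$. Then $A\simeq B$.
\end{lemma}

\begin{proof}
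If $\sum n_ib_i=0$, then $\sum n_ia_i$ pairs trivially with every $a_j$, so it is zero. Hence $b_i\mapsto a_i$ defines a pairing-preserving map from a subgroup of $B$ onto $A$. Since $|A|=|B|$, the subgroup is all of $B$ and the map is bijective.
\end{proof}

Let $X$ and $Y$ be networks of types $(P,Q)$ and $(P',Q')$. Their parallel and series connections have types
\begin{equation} \label{seriesparallel}
(PQ'+P'Q,\; QQ') \qquad\text{and}\qquad (PP',\; PQ'+P'Q),
\end{equation}
respectively. We write $X\circ Y$ for the parallel connection regarded as a graph, and call $X$ and $Y$ \emph{branches} of this graph. By Kirchhoff's formula, the effective conductance of $X$ between its terminals is $P/Q$. In particular, if $a,b$ are the terminals, then in $X\circ Y$ we have
\begin{equation} \label{resistance}
\En(\delta_a-\delta_b,\;\delta_a-\delta_b) = \frac{QQ'}{PQ'+P'Q}.
\end{equation}

Call a network \emph{proper} if adding an edge between its terminals yields a biconnected planar graph. We use three standard facts. Series and parallel connections of proper networks are proper. Replacing an edge of a biconnected planar graph by a proper network yields a biconnected planar graph. Finally, if a branch of a biconnected planar graph omits at least one edge, then the omitted edges form a proper network.

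\begin{lemma} \label{euclid}
For all coprime positive integers $P,Q$ there is a proper network of type $(P,Q)$.
\end{lemma}

\begin{proof}
A single edge has type $(1,1)$. By (\ref{seriesparallel}), adding an edge in parallel or in series changes the type $(P,Q)$ to $(P+Q,Q)$ or to $(P,P+Q)$. Now run the Euclidean algorithm backward.
\end{proof}

\section{General Branches}

Let $X$ be a network with terminals $a,b$. The \emph{wired} graph $\bar X$ is obtained by merging $a$ and $b$ into a sink and discarding loops. Let $r_X\in SP(\bar X)$ be the class of the vector whose entry at each nonterminal vertex $v$ is the number of edges from $v$ to $a$. The next statement is the two-terminal form of \cite[Theorem~3.3]{Levine}, with $a$ as the root.

\begin{theorem} \label{branches}
Let $r\in SP(X\circ Y)$ be the class of $\delta_a-\delta_b$. Then, as abelian groups,
\[ SP(X\circ Y)\big/\,\Z r \;\simeq\; \big(SP(\bar X)\oplus SP(\bar Y)\big)\big/\,\Z\,(r_X,r_Y), \]
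by the map which restricts a divisor to the nonterminal vertices.
\end{theorem}

\begin{proof}
Take $b$ as the sink. Dividing by $r$ deletes the row of the reduced Laplacian indexed by $a$. The columns indexed by nonterminal vertices then form the reduced Laplacians of $\bar X$ and $\bar Y$, in two diagonal blocks. The one remaining column represents $-(r_X,r_Y)$.
\end{proof}

\begin{prop} \label{generation}
If $Y$ has type $(P,Q)$ with $P$ and $Q$ coprime, then $SP(X\circ Y)$ is generated by divisors supported on $X$.
\end{prop}

\begin{proof}
By Theorem~\ref{branches}, the quotient by these divisors is $SP(\bar Y)/\Z r_Y$. Let $M$ be the reduced Laplacian of $\bar Y$, so that $\det M=Q$. Regard $r_Y$ as a vector. Expanding the reduced Laplacian of $Y$ with sink $b$ along the row and column of $a$ gives
\[ P = Q\big(\deg_Y(a)-r_Y^{T}M^{-1}r_Y\big). \]
Thus $\form{r_Y,r_Y}=-P/Q$ has order $Q$ in $\Q/\Z$. Since $SP(\bar Y)$ has order $Q$, it is generated by $r_Y$.
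\end{proof}

\begin{prop} \label{cyclic}
Let $X$ have type $(m-w,w)$ with $w$ prime to $m$, and let $G$ be obtained by adding an edge between its terminals. Then $SP(G)\simeq\form{w/m}$.
\end{prop}

\begin{proof}
We have $\tau(G)=m$, and (\ref{resistance}) equals $w/m$. Apply Lemma~\ref{recognition}.
\end{proof}

\section{Hexagons and Squares}

Given networks $X$ and $Y$, let $X\diamond Y$ be the graph obtained from a hexagon by gluing the terminals of $X$ to $a,b$ and the terminals of $Y$ to $c,d$. Let $L$ and $R$ be the networks of types $(3,4)$ and $(2,3)$ in Figure~\ref{fig}.

\begin{theorem} \label{splitting}
For any networks $X$ and $Y$,
\[ SP(X\diamond Y) \simeq SP(X\circ L)\oplus SP(R\circ Y). \]
If $X$ and $Y$ are proper, then $X\diamond Y$ is biconnected and planar.
\end{theorem}

\begin{proof}
Let $Y$ have type $(P,Q)$, so that $\tau(R\circ Y)=3P+2Q$. By (\ref{rankone}), the union of the hexagon and $Y$ has the type of $L$ multiplied by this number. Hence
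\begin{equation} \label{orders}
\tau(X\diamond Y)=\tau(X\circ L)\,\tau(R\circ Y).
\end{equation}

Let $D$ be a divisor supported on $X$, and let $\varphi$ be a potential for $D$ in $X\circ L$. Define $\psi$ on $X\diamond Y$ as follows. On $X$ it equals $\varphi$. On each of the two arcs of the hexagon from $a$ to $b$ it is linear. The midpoints of these arcs are $c$ and $d$, so both receive the average value $\frac12(\varphi(a)+\varphi(b))$. We give $\psi$ this constant value on all of $Y$. The two arcs together have conductance $\frac12+\frac14=\frac34$, which is the conductance of $L$. Therefore $\Delta\psi=D$ in $X\diamond Y$. It follows that $\En(D,D')$ has the same value in $X\diamond Y$ as in $X\circ L$ when $D'$ is supported on $X$, and that it vanishes when $D'$ is supported on $Y$.

The same argument applies to a divisor supported on $Y$. The two arcs from $c$ to $d$ are exchanged by the reflection of the hexagon, so linear interpolation gives equal values at $a$ and $b$. Together these arcs have conductance $\frac23$, which is the conductance of $R$. So on divisors supported on $Y$, the forms $\En$ of $X\diamond Y$ and $R\circ Y$ agree.

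By Proposition~\ref{generation}, the divisors supported on $X$ generate $SP(X\circ L)$, and those supported on $Y$ generate $SP(R\circ Y)$. The isomorphism now follows from (\ref{orders}) and Lemma~\ref{recognition}. For the last assertion, note that the hexagon with chords $ab$ and $cd$ is a subdivision of $K_4$, and that $X\diamond Y$ is obtained by replacing these chords with $X$ and $Y$.
\end{proof}

\begin{definition}
A graph is \emph{extendable} if it is biconnected and planar, and has two edge-disjoint branches isomorphic to $L$ and $R$.
\end{definition}

\begin{cor} \label{sums}
If $G_1$ and $G_2$ are extendable, then $SP(G_1)\oplus SP(G_2)$ is the sandpile group of an extendable graph.
\end{cor}

\begin{proof}
Write $G_1=X\circ L$ and $G_2=R\circ Y$, and take $X\diamond Y$. The unused copy of $R$ in $G_1$ and the unused copy of $L$ in $G_2$ are branches of this graph.
\end{proof}

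To obtain $E_q$ and $F_q$ we use a square in place of the hexagon. Let $X\mathbin{\square}Y$ be the graph obtained from a $4$-cycle $a,c,b,d$ by gluing the terminals of $X$ to $a,b$ and those of $Y$ to $c,d$. This is $K_4$ with two edges replaced, so it is biconnected and planar when $X$ and $Y$ are proper.

\begin{prop} \label{square}
Let $m=2^{r-1}m_0$ and $m'=2^{r-1}m_0'$, where $r\geq1$ and $m_0,m_0'$ are odd. Let $X$ and $Y$ have types $(m-w,w)$ and $(m'-w',w')$, where $w$ is prime to $2m_0$ and $w'$ is prime to $m_0'$. Suppose that
\begin{equation} \label{modeight}
2^{r-1}+wm_0+w'm_0'\equiv 4t \pmod 8, \qquad t\in\{0,1\}.
\end{equation}
Then
\[ SP(X\mathbin{\square}Y)\simeq U\oplus\form{2^{r+1}w/m_0}\oplus\form{2^{r+1}w'/m_0'}, \]
where $U=E_{2^r}$ if $t=0$, and $U=F_{2^r}$ if $t=1$.
\end{prop}

\begin{proof}
The square has $4$ spanning trees, and it still has $4$ after identifying $a$ with $b$, or $c$ with $d$, or both. Counting as in Lemma~\ref{teaser} gives
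\[ \tau(X\mathbin{\square}Y)=4mm'=4^rm_0m_0'. \]
Consider the divisors
\[ x=\delta_a-\delta_b,\qquad y=\delta_c-\delta_d,\qquad s=\delta_a+\delta_b-\delta_c-\delta_d. \]
As in the proof of Theorem~\ref{splitting}, the potential of $x$ is constant on $Y$, and the square contributes conductance $1$ between $a$ and $b$. The same holds for $y$ with $X$ and $Y$ exchanged. A potential for $s$ is the function equal to $\frac14$ on $X$ and $-\frac14$ on $Y$. Thus $x,y,s$ are orthogonal for $\En$, and
\[ \En(x,x)=w/m,\qquad \En(y,y)=w'/m',\qquad \En(s,s)=1. \]
Let $z=\delta_a-\delta_c=\frac12(x-y+s)$. Put $\rho=w/m_0$ and $\theta=2^{r-1}+\rho+w'/m_0'$, and let $\mu=m_0m_0'$. The Gram matrix of the divisors $\mu z,\mu x$ is $2^{-r}S$, where
\[ S=\mu^2\begin{pmatrix}\theta/2&\rho\\ \rho&2\rho\end{pmatrix}. \]
An odd number is its own inverse modulo $8$, so (\ref{modeight}) says that $\theta\equiv4t\pmod 8$ in the $2$-adic integers. Hence $S$ is an integer matrix with even diagonal, and
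\[ \det S=\mu^4(\theta\rho-\rho^2)\equiv 4t-1\pmod 8. \]
Over the $2$-adic integers, an even binary form of odd determinant is equivalent to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or to $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, according as its determinant is $-1$ or $3$ modulo $8$ \cite[Chapter~8]{Cassels}. So $2^{-r}S$ defines the pairing $U$ on $\Z_{2^r}^2$.

The divisors $2^rx$ and $2^ry$ have self-pairings $2^{r+1}w/m_0$ and $2^{r+1}w'/m_0'$. They pair to an integer with each other, and with $\mu z$ and $\mu x$. Lemma~\ref{recognition} applied to these four divisors completes the proof.
\end{proof}

It remains to place copies of $L$ and $R$ inside the networks of Propositions~\ref{cyclic} and~\ref{square}. This is the only step that requires $m$ to be large.

\begin{lemma} \label{room}
There is a constant $N_0$ such that the following holds for all $m\geq N_0$. Let $m_0$ be the odd part of $m$, let $u$ be prime to $m_0$, and let $e$ be an integer, which is odd if $m$ is even. Then there is a proper network of some type $(m-w,w)$, built by series and parallel connections from $L$, $R$ and other proper networks, such that
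\begin{enumerate}
\item[(i)] $w\equiv e \pmod 8$;
\item[(ii)] modulo $m_0$, the number $w$ is $u$ times the square of a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
By the prime number theorem for arithmetic progressions, there is a prime $B\equiv12\pmod{17}$ which does not divide $m$ and satisfies $B=O(\log m)$. The parallel connection of $L$ and $R$ has type $(17,12)$. Adding $(B-12)/17$ edges in series gives type $(17,B)$. Connecting this in parallel with a network of type $(P,Q)$ gives type $(17Q+BP,BQ)$. So we take $w=BQ$, and we need coprime positive integers $P,Q$ with
\begin{equation} \label{linear}
m=(B+17)Q+BP
\end{equation}
for which (i) and (ii) hold.

Consider the integers $Q$ satisfying
\[ 0<Q<\frac{m}{B+17},\qquad 17Q\equiv m\pmod B,\qquad BQ\equiv e\pmod 8. \]
They form an arithmetic progression with difference $8B$ and length $\ell\gg m/(\log m)^2$. Each of them determines a positive integer $P$ by (\ref{linear}). If $m_0$ has $\omega$ distinct prime factors, then the number of these $Q$ satisfying (ii) is
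\[ 2^{-\omega}\sum_\chi\chi(uB)\sum_Q\chi(Q), \]
where $\chi$ runs over the $2^\omega$ real Dirichlet characters modulo $m_0$. Since $8B$ is prime to $m_0$, each inner sum is, up to sign, the sum of $\chi$ over $\ell$ consecutive integers. For the principal character this is $\ell\phi(m_0)/m_0+O(2^\omega)$, where $\phi$ is Euler's function. For any other character, the P\'olya--Vinogradov inequality \cite[Chapter~23]{Davenport} bounds it by $2\sqrt{m_0}\log m_0$. Both $2^\omega$ and $m_0/\phi(m_0)$ are $m^{o(1)}$, so a suitable $Q$ exists when $m$ is large.

This $Q$ is prime to $m_0$ by (ii), and it is odd when $m$ is even. Thus it is prime to $m$, and by (\ref{linear}) it is prime to $P$. Lemma~\ref{euclid} supplies a proper network of type $(P,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N=2N_0$, and decompose $A$ into indecomposable summands. For each prime $p$, arrange the summands of the Sylow $p$-subgroup in order of increasing exponent, in consecutive positions ending at position $k$. A cyclic summand occupies one position, and a summand $E_q$ or $F_q$ occupies two. Then the orders of the cyclic factors in position $i$ multiply to $n_i$. Collecting summands by position, we write $A$ as an orthogonal sum of groups of two kinds:
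\begin{enumerate}
\item[(a)] $\form{u/m}$ with $m\geq N$;
\item[(b)] $U\oplus\form{u/m_0}\oplus\form{u'/m_0'}$, where $U$ is $E_{2^r}$ or $F_{2^r}$, the numbers $m_0,m_0'$ are odd, and both $2^rm_0$ and $2^rm_0'$ are at least $N$.
\end{enumerate}
By Corollary~\ref{sums}, it is enough to realize each of these by an extendable graph.

In case (a), apply Lemma~\ref{room} with $e=u$. Then $w/u$ is the square of a unit modulo $m$, and Proposition~\ref{cyclic} gives an extendable graph with group $\form{w/m}\simeq\form{u/m}$.

In case (b), let $t=0$ if $U=E_{2^r}$, and $t=1$ otherwise. Apply Lemma~\ref{room} to $m=2^{r-1}m_0$ and to $m'=2^{r-1}m_0'$, obtaining networks $X$ and $Y$ with
\[ w\equiv m_0,\qquad w'\equiv m_0'(4t-2^{r-1}-1)\pmod 8. \]
These residues are allowed, since the first is odd and the second is odd whenever $r\geq2$. They satisfy (\ref{modeight}). By (ii) we may also arrange that $2^{r+1}w/u$ and $2^{r+1}w'/u'$ are squares of units modulo $m_0$ and $m_0'$, respectively. The graph $X\mathbin{\square}Y$ is extendable, and by Proposition~\ref{square} it has the required group.
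\end{proof}

\section{Indecomposable Groups}

We first realize the groups that Theorem~\ref{indecomposable} says occur. Lemma~\ref{euclid} and Proposition~\ref{cyclic} give every cyclic group with every pairing. For the others, apply Lemma~\ref{euclid} and Proposition~\ref{square} with $m=m'=2^{r-1}$ and $w=1$. Here $w'$ may be any odd number with $0<w'<2^{r-1}$, and (\ref{modeight}) reads
\[ 2^{r-1}+1+w'\equiv4t\pmod 8. \]
For $r=2$, the choice $w'=1$ gives $F_4$; the graph is $K_4$. For $r=3$, the choice $w'=3$ gives $E_8$. For $r\geq4$, the choices $w'=7$ and $w'=3$ give $E_{2^r}$ and $F_{2^r}$, respectively.

Now suppose that $SP(G)$ is $E_2$, $E_4$ or $F_8$. Since the group is indecomposable, we may pass to a block and assume that $G$ is biconnected, with at least two edges. Orient the edges, and let $\partial e$ be the divisor given by the head of $e$ minus its tail. These divisors generate $SP(G)$. The transfer current matrix
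\[ T(e,f)=\En(\partial e,\partial f) \]
is the orthogonal projection onto the cut space of $G$. For any set $S$ of edges, the number of spanning trees containing $S$ is $\tau(G)\det T_S$, and the number avoiding $S$ is $\tau(G)\det(I-T)_S$, where the subscript denotes a principal submatrix \cite{BP}. In particular $0<T(e,e)<1$, so each $\partial e$ has nonzero self-pairing.

This rules out $E_2$, in which every self-pairing is zero. In $E_4$, the elements of nonzero self-pairing are those with both coordinates odd. They generate a proper subgroup, so $E_4$ is ruled out too. The following proposition completes the proof of Theorem~\ref{indecomposable}.

\begin{prop}
The group $F_8$ is not the sandpile group of a graph.
\end{prop}

\begin{proof}
Let $G$ be as above, with $\tau(G)=64$. In $F_8$, the elements of $2F_8$ have self-pairing $0$, and all other elements have self-pairing $\frac14$ or $\frac34$. So each $\partial e$ lies in one of the three nonzero classes of $F_8/2F_8$, which we call the \emph{color} of $e$.

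Let $K$ be either of the integer matrices $8T$ and $8(I-T)$. Regard the edges as vectors in a Euclidean space with Gram matrix $K$. The bases formed by these vectors are the spanning trees in the first case, and the complements of spanning trees in the second. In both cases the following hold.
\begin{enumerate}
\item[(1)] Each edge is either \emph{short}, with $e\cdot e=2$, or \emph{long}, with $e\cdot e=6$. Since $K^2=8K$, we have $\sum_{f\neq e}(e\cdot f)^2=12$.
\item[(2)] The integer $e\cdot f$ is odd if and only if $e$ and $f$ have different colors.
\item[(3)] The number of bases containing $S$ is $8^{2-|S|}\det K_S$. In particular, every $3\times3$ principal minor of $K$ is a nonnegative multiple of $8$.
\item[(4)] The coordinates of any edge in any such basis are $0$ or $\pm1$. They are given by a fundamental cycle or a fundamental cut.
\end{enumerate}
Changing the choice of $K$ exchanges short and long edges, and negates the off-diagonal entries. Hence $|e\cdot f|\leq2$ for two distinct edges of the same length.

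We claim that all short edges have the same color. Suppose that $e_1,e_2$ are short edges of different colors, oriented so that $e_1\cdot e_2=-1$, and let $\Pi$ be the plane they span. By (3), exactly three bases contain $e_1$ and $e_2$. For any other edge $f$, put
\[ \alpha=e_1\cdot f,\qquad \beta=e_2\cdot f,\qquad q=\alpha^2+\alpha\beta+\beta^2. \]
By (2), the number $q$ is odd. The projection of $f$ to $\Pi$ has squared length $2q/3$, and the minor on $\{e_1,e_2,f\}$ is $3f\cdot f-2q$. This minor vanishes exactly when $f\in\Pi$. The form $\alpha^2+\alpha\beta+\beta^2$ does not represent $5$, so by (3) an edge outside $\Pi$ must be long, have $q=1$, and lie in exactly two of the three bases.

Thus each edge outside $\Pi$ is missed by exactly one of the three bases, and each basis misses the same number of such edges. By basis exchange, this number is one. So there are exactly three edges $f_1,f_2,f_3$ outside $\Pi$, and any two of them complete $e_1,e_2$ to a basis. By (4), we may orient them so that
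\[ s=f_1+f_2+f_3 \]
is a combination of $e_1$ and $e_2$ with coefficients $0$ or $\pm1$.

The components of the $f_i$ orthogonal to $\Pi$ have squared length $16/3$ and sum to zero, so their mutual inner products are $-8/3$. Since $f_i\cdot f_j\geq-2$, the projections of the $f_i$ to $\Pi$ have mutual inner products at least $2/3$. These projections have squared length $2/3$, so they all equal $s/3$. Hence $s\cdot s=6$, which forces $s=\pm(e_1-e_2)$ and $|e_1\cdot f_i|=|e_2\cdot f_i|=1$.

No edge equals $\pm(e_1+e_2)$. Indeed, in the basis consisting of such an edge and $e_2,f_1,f_2$, the edge $f_3$ would have a coordinate $\pm2$. So by (4) the edges in $\Pi$ consist of $k_1\geq1$ copies of $\pm e_1$, of $k_2\geq1$ copies of $\pm e_2$, and of $h\geq0$ copies of $\pm(e_1-e_2)$. Applying (1) to $e_1$ and to $e_2$ gives
\[ 4(k_1-1)+k_2+9h+3=12=4(k_2-1)+k_1+9h+3. \]
Therefore $5(k_1+k_2)+18h=26$, which has no solution in nonnegative integers. This proves the claim.

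Applying the claim to the other choice of $K$, we see that all long edges also have the same color. Since the edges generate $F_8$, at least two colors occur. So edges of both lengths exist, and the inner product of a short edge with a long edge is always odd. Two short edges have inner product $0$ or $\pm2$. If it were $0$, then together with a long edge they would give the minor $24-2(\alpha^2+\beta^2)$ with $\alpha,\beta$ odd, which is not a multiple of $8$. So any two short edges have inner product $\pm2$. By the other choice of $K$, so do any two long edges.

Let $n\geq1$ be the number of long edges. Property (1) for a short edge shows that a sum of $n$ odd squares is divisible by $4$, so $n\geq4$. Property (1) for a long edge gives $4(n-1)+1\leq12$, so $n\leq3$. This is a contradiction.
\end{proof}

The three exceptions can occur as summands. For example, the Sylow $2$-subgroup of $SP(K_{2,3})$ is $E_2$. Theorem~\ref{main} shows that they are no obstruction once all invariant factors are large. We do not classify the remaining groups that contain them.

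\section{Disproof of the Conjecture}

We now turn to the groups $\Z_n^k$, disregarding pairings.

\begin{theorem} \label{conjecture}
Suppose that $n\geq N$, or that $n\geq17$ and $n\equiv5\pmod 6$. Then for every $k\geq1$ there is a biconnected planar graph with sandpile group $\Z_n^k$. For $n=43$ there is such a graph which is also simple.
\end{theorem}

\begin{proof}
For $n\geq N$, apply Theorem~\ref{main} to the sum of $k$ copies of $\form{1/n}$.

Next let $n=17+6j$ with $j\geq0$. Adding $j$ edges in series to $R$ gives a network $Y$ of type $(2,3+2j)$. The graph $L\circ Y$ is extendable and has $3(3+2j)+8=n$ spanning trees. The quantity (\ref{resistance}) equals $4(3+2j)/n$, which is in lowest terms. So the sandpile group is cyclic of order $n$, and Corollary~\ref{sums} applies.

Finally let $n=43$. For $k=1$ take a cycle. For $k\geq2$ we use three biconnected planar graphs:
\begin{enumerate}
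\item[(a)] $L$ in parallel with a path of $13$ edges;
\item[(b)] a path $u,v,w$ of two edges, with a copy of $L$ glued to $u,v$ and a copy of $R$ glued to $u,w$;
\item[(c)] $R$ in parallel with a path of $20$ edges.
\end{enumerate}
By (\ref{seriesparallel}), their numbers of spanning trees are $3\cdot13+4$, $\,7\cdot3+11\cdot2$ and $2\cdot20+3$. Each equals the prime $43$, so each group is $\Z_{43}$. Place in a row one copy of (a), then $k-2$ copies of (b), then one copy of (c). Use Theorem~\ref{splitting} to replace the branch $L$ of each graph and the branch $R$ of the next by a hexagon. The resulting graph is biconnected and planar, and its group is $\Z_{43}^k$. No copy of $L$ or $R$ remains, so it is simple.
\end{proof}

We have not determined the least possible $N$, nor the exact finite set of $n$ for which the conjecture of \cite{GJRWW} holds.

The stronger assertion about exponents fails already at exponent $8$, and no hypothesis of higher connectivity can repair it. Fix $\kappa\geq2$, take disjoint sets $V_0,\ldots,V_k$ of $\kappa$ vertices each, and join every vertex of $V_i$ to every vertex of $V_{i+1}$. This graph is simple and $\kappa$-connected, and its degrees are $\kappa$ and $2\kappa$. For $u\in V_i$ and $v\in V_{i+1}$, a potential for $\delta_u-\delta_v$ is
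\[ \frac{\delta_u-\kappa^{-1}\mathbf{1}_{V_i}}{\deg u}-\frac{\delta_v-\kappa^{-1}\mathbf{1}_{V_{i+1}}}{\deg v}+\frac{\mathbf{1}_{V_0\cup\cdots\cup V_i}}{\kappa^2}. \]
Multiplying this potential by $2\kappa^2$ makes it integer-valued. So the exponent of the sandpile group divides $2\kappa^2$, however large $k$ is.

\end{document}
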